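\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
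\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\CS}{\operatorname{CS}}

\begin{document}
\title{Higher characteristic classes of semisimple $L_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine Kontsevich's characteristic classes of all cyclic $L_\infty$-structures on a semisimple Lie algebra. The class remembers exactly the Lie algebra, its inner product and the primitive part of the higher brackets, up to isomorphism. This gives what appear to be the first $L_\infty$-algebras with nonzero classes outside the trivalent part of graph homology. We deduce that, in large genus and with many punctures, the monomials in the Miller--Morita--Mumford classes of degree divisible by four remain linearly independent after passing from ribbon graphs to ordinary graphs. The key point is that the rigidity of a simple Lie algebra holds uniformly in the dimension of the ambient algebra, which we express as a flatness statement in Deligne's category.
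\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A finite-dimensional $L_\infty$-algebra with an invariant inner product defines a class in the homology of the complex of graphs, and an $A_\infty$-algebra defines one for ribbon graphs. This construction is due to Kontsevich \cite{K1,K2}. For curved algebras, Lazarev and Schedler \cite{LS} computed all the resulting classes, and pointed out that the corresponding uncurved problem is open.

In the associative case, one at least knows that the higher operations matter: one-dimensional algebras already give all polynomials in the Miller--Morita--Mumford classes \cite{Ig,Mo}. Much less is known in the Lie case. An ordinary Lie algebra gives a class supported on trivalent graphs, namely its weight system. Penkava \cite{Pe}, following Kontsevich, showed that higher cocycles of the Lie algebra give cycles with vertices of higher valence. To our knowledge, it was not known whether any of these cycles is nonzero in homology, or indeed whether any $L_\infty$-algebra has a nonzero class away from trivalent graphs.

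In this paper we describe the classes completely when the underlying Lie algebra $\g$ is semisimple. Up to gauge equivalence, the higher brackets are then given by invariant forms on $\g$. Theorem \ref{mainthm} says that decomposable forms contribute nothing, while the primitive ones are seen as well as they possibly could be: \emph{every} polynomial in them that is invariant under the automorphisms of $\g$ is a characteristic number. Thus two such algebras have the same class if and only if their primitive parts are isomorphic. For instance, $\fsl_3$ with a quaternary bracket has nonzero classes in infinitely many degrees.

Applied to $\fsl_N$, this links the associative and Lie halves of the theory. Forgetting the ribbon structure maps the cohomology of $\mathcal M_{g,n}/S_n$ to the homology of ordinary graphs. Theorem \ref{kappathm} shows that this map kills the Miller--Morita--Mumford monomials of degree $2$ modulo $4$, and is injective on the span of those of degree $0$ modulo $4$ when $g$ and $n$ are large. For comparison, explicit information on this graph homology away from trivalent graphs has come from computation up to eleven loops \cite{Wi}, from the Pfaffian forms of \cite{BHP}, and from the recent calculation of the opposite extreme degree in \cite{NW}. The spectral sequence of \cite{KWZ} forces further classes to exist, but does not in general fix their degrees.

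The idea of the proof is as follows. We must pair our cycles with graph cocycles, that is, with polynomials in the structure constants which are gauge invariant in all dimensions at once. In a fixed dimension, invariant functions near $\g$ are easy to find. Every nearby Lie algebra contains a copy of $\g$, and one can restrict the $L_\infty$-structure to it. We show that this remains true for the universal Lie algebra, which lives in Deligne's category: it contains $\g$ after a \emph{flat} base change. Invariants built from this copy of $\g$ then descend to graph cocycles. Flatness does not follow from Whitehead's lemmas, since Nakayama's lemma is not available in this setting. We obtain it from a universal form of Vogel's cubic equation for the Casimir operator (\S\ref{cassec}), applied to the cone of extremal vectors (\S\ref{extsec}). The cocycles are constructed in \S\ref{cocsec}.

\subsection{Notation and conventions}\label{notsec}
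The ground field is $\CC$. Our conventions for cyclic $L_\infty$-algebras and oriented graphs are those of \cite{LS}, but our algebras have $m_0=m_1=0$. We encode a structure on an inner product space $V$ by its Hamiltonian $S=S_3+S_4+\cdots$, an odd function on $\Pi V$ with $\{S,S\}=0$. If $V$ is purely even, then $S\in\Lambda^{\mathrm{odd}}V^*$ and $\{S_3,-\}$ is the Chevalley--Eilenberg differential.

Let $\cG$ and $\cG_r$ be the complexes of graphs and ribbon graphs with all vertices of valence $\geq3$; the differential contracts edges. The \emph{excess} of a graph is $\sum_v(\operatorname{val}(v)-3)$. In the grading usual for the complex $\mathsf{GC}_3$, a connected graph of excess $e$ has degree $-3-e$.

A \emph{graph cocycle} is a finite combination of graphs which is closed under the dual differential, given by splitting vertices. We also allow graphs with $r$ labeled legs, and call a graph \emph{closed} if $r=0$. Unions of cocycles, and cocycles glued along legs, are cocycles. Placing $S$ at the vertices of $\gamma$ and contracting along the edges gives its \emph{value} $\gamma(S)\in V^{\otimes r}$. The characteristic class $[V,S]\in H(\cG)$ is determined by the values of the closed cocycles, which we call \emph{characteristic numbers}. They are invariant under gauge equivalence; see \cite{HL} and \cite[\S4]{LS}.

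Cocycles of excess zero modulo coboundaries are Jacobi diagrams. Let $R$ be the algebra of connected Jacobi diagrams with two legs, whose unit is the bare edge. We use the following standard facts \cite{V1}. Diagrams with one leg vanish. The algebra $R$ is commutative, and it acts on any Lie algebra with an invariant inner product by self-adjoint operators satisfying $c[x,y]=[cx,y]$. Hence $R$ acts on connected diagrams by insertion in any edge, and it acts on a simple Lie algebra $\g$ through a character $\chi_\g$. With $e_i,e^i$ denoting dual bases, define $t\in R$ and the operator $\Psi$ on $V\otimes V$ by
\[
2t=\sum_i\ad e_i\ad e^i,\qquad \Psi=-\sum_i\ad e_i\otimes\ad e^i .
\]

\section{Characteristic classes of semisimple algebras}
Let $\g$ be a semisimple Lie algebra with an invariant inner product, and $S_3$ its cubic form. Write $\Aut\g$ for the group of isometric automorphisms. The algebra $J=(\Lambda\g^*)^\g\cong H^\bullet(\g)$ is an exterior algebra on primitive elements of odd degree. Let $J^+$ be its augmentation ideal, and let $P$ be the span of the primitive elements of degree $\geq5$. The group $\Aut\g$ acts on $P$ through a finite quotient. We grade $\CC[P]$ by giving weight $n-3$ to the linear functions on the part of degree $n$.

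Note that $\{J,J\}=0$. Indeed, for $F\in J$ the contractions $\iota_xF$ are closed and span a module without invariants, so they are exact. The bracket of two invariants is therefore exact and invariant, hence zero. In particular, each $p\in P$ gives a cyclic $L_\infty$-structure $S_p:=S_3+p$.

\begin{theorem}\label{mainthm}\
\begin{enumerate}
\item[(a)] Every cyclic $L_\infty$-structure on $\g$ with cubic term $S_3$ is gauge equivalent to one of the form $S_p+F$, with $p\in P$ and $F\in(J^+)^2$. Its characteristic class equals $[\g,S_p]$.
\item[(b)] The functions $p\mapsto\gamma(S_p)$, for $\gamma$ a closed graph cocycle, are exactly the elements of $\CC[P]^{\Aut\g}$. Excess corresponds to weight. If $\g$ is simple, every invariant of positive weight comes from a connected cocycle.
\item[(c)] We have $[\g,S_p]=[\g',S_{p'}]$ if and only if there is an isometric isomorphism $\g\to\g'$ taking $p$ to $p'$.
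\end{enumerate}
\end{theorem}

Since the invariants of a finite group separate its orbits, we obtain:

\begin{corollary}
If $p\neq0$, then $[\g,S_p]$ has a nonzero component of positive excess.
\end{corollary}

The substance of the theorem lies in the next statement, whose proof occupies \S\S\ref{cassec}--\ref{cocsec}.

\begin{proposition}\label{keyprop}
Let $\g$ be simple and let $\theta\in P$ be nonzero and homogeneous. There is a connected graph cocycle $\xi$ with $r\geq1$ legs such that
\[
\frac{d}{ds}\Big|_{s=0}\xi(S_3+s\theta)\neq0\quad\text{in }\g^{\otimes r}.
\]
\end{proposition}

We also need a form of the first fundamental theorem of invariant theory; cf.\ \cite{Sch}.

\begin{lemma}\label{fft}
The orbit of $S_3$ under the orthogonal group is closed, also after adding a trivial even summand to $\g$. Every $\Aut\g$-invariant tensor in $\g^{\otimes r}$ is the value of a combination of Jacobi diagrams. If $\g$ is simple and $r\ge1$, these can be taken connected.
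\end{lemma}
\begin{proof}
Choose a real form of the vector space on which the inner product is positive and the cubic form of each simple ideal is a complex multiple of a real form. Then the moment map vanishes at $S_3$, so the orbit is closed \cite{KN}. A tensor fixed by the stabilizer $\Aut\g$ defines an equivariant function on this orbit. By reductivity it extends to an equivariant polynomial on $\Lambda^3\g^*$, and Weyl's theorem expresses this by trivalent graphs.

If $\g$ is simple, the projector onto the invariant line in $\g\otimes\g$ is a polynomial in $\Psi$ without constant term. Relabeling the four legs, we see that the identity of $\g\otimes\g$ is the value of a combination of connected diagrams. Inserting this in pairs of edges makes any diagram connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(a) Let $S_k$ be the lowest component of $S$ which is not invariant. Since $\{J,J\}=0$, it is a cocycle, so it differs from an invariant by $\{S_3,H\}$ with $H\in\Lambda^{k-1}\g^*$. The gauge transformation generated by $\pm H$ makes it invariant without changing lower components. Repeating this gives the first claim.

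Write $F=\sum_a\theta_aF_a$, with $\theta_a$ primitive and $F_a\in J^+$ even. Add to $\g$ a purely odd inner product space, with even coordinates $x_a,y_a$ satisfying $\{x_a,y_b\}=\delta_{ab}$. Then $S_p+\sum_a\theta_ay_a$ is a cyclic $L_\infty$-structure. The gauge transformation generated by $\pm\sum_aF_ax_a$ takes it to $S_p+F+\sum_a\theta_ay_a$. Neither structure involves the $x_a$, so the terms $\theta_ay_a$ do not contribute to the value of any closed graph. Hence $[\g,S_p+F]=[\g,S_p]$.

(b) Characteristic numbers are clearly invariant. Conversely, consider the subalgebra of $\CC[P]$ generated by the coordinates of the tensors $\xi(S_p)$, for connected cocycles $\xi$ with legs. It is graded. The value of $\xi$ is the direct sum of its values on the simple ideals, so by Proposition \ref{keyprop} this subalgebra contains every linear function modulo decomposables. It is therefore all of $\CC[P]$. Thus any polynomial of positive weight can be written as
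\begin{equation}\label{glued}
f(p)=\sum_j\ip{\xi_j(S_p),\tau_j},
\end{equation}
where the $\xi_j$ are cocycles with legs and without closed components, and the $\tau_j$ are tensors. The maps $p\mapsto\xi_j(S_p)$ are equivariant. If $f$ is invariant, we may therefore average and assume that the $\tau_j$ are invariant. By Lemma \ref{fft} they are values of Jacobi diagrams, and gluing these to the $\xi_j$ gives a closed cocycle with value $f$. For simple $\g$ the diagrams can be taken connected, and then so is the cocycle.

(c) Suppose the classes agree, and add trivial summands to make the dimensions equal. The two cubic forms have closed orbits and the same values on all closed trivalent graphs, so they lie in one orbit. Hence $\g$ and $\g'$ are isometrically isomorphic. Now apply (b). The converse is clear.
\end{proof}

\section{A universal identity for the Casimir operator}\label{cassec}
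Vogel \cite{V2} observed that, for every simple Lie algebra $\g$, the operator $\Psi$ has at most three eigenvalues on the complement of the invariant line in $S^2\g$. We need a version of this which follows from the Jacobi identity alone. Related identities for ladder diagrams appear in \cite{V1,Kn}, but we do not use them.

\begin{proposition}\label{casprop}
There are an element $\omega\in R[t^{-1}]$ and a monic quartic polynomial $q$ over $R[(t\omega)^{-1}]$ such that
\[
\Psi\,q(\Psi)=0\quad\text{on }S^2V
\]
as an identity of connected Jacobi diagrams, and with the following property. Let $\g\neq\fsl_2$ be simple, with highest root $\vartheta$. Then $\chi_\g(t\omega)\neq0$. If the inner product is a positive multiple of the Killing form, then the roots of $\chi_\g(q)$ are real, and the smallest is simple and equal to $\alpha=-\ip{\vartheta,\vartheta}$.
\end{proposition}

Rescaling the inner product multiplies $t$ and all the roots by a common factor, so the last assumption will be harmless.

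We first set up notation. Invert $t$, and work with diagrams without closed components, in which elements of $R$ may be moved between components. This makes $t$ a scalar, and imposes no new relation on connected diagrams. The Casimir operator acts on $V^{\otimes n}$ as $2nt-2\sum_{i<j}\Psi_{ij}$. We identify an operator $F$ on $V\otimes V$ with the tensor $F(a,b,c,d)=\ip{F(a\otimes b),c\otimes d}$. By the Jacobi identity, the restriction of $\Psi/t$ to $\Lambda^2V$ is the projector $\pr_V=-\ip{[a,b],[c,d]}/2t$. Let $X\subset\Lambda^2V$ be its kernel, which is the kernel of the bracket, and let $\pr_X$ be the complementary projector.

Consider the four-legged tensors fixed by the Klein four-group. They carry an action of the permutations of the first three legs, and of the operators $\Psi=\Psi_{12}=\Psi_{34}$, $\Psi_{13}=\Psi_{24}$ and $\Psi_{23}=\Psi_{14}$, whose sum is $2t$. Let $M$ be the part symmetric in the first two legs, that is, the self-adjoint operators on $S^2V$. Then $M=M_0\oplus M_1$, where $M_0$ consists of the totally symmetric tensors and $M_1$ lies in the isotypic component of the two-dimensional irreducible representation. The antisymmetric part of that component is the space of \emph{curvature tensors}: self-adjoint operators $u$ on $\Lambda^2V$ satisfying the Bianchi identity. Put
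\[
u^\sharp(a,b,c,d)=u(a,c,b,d)+u(b,c,a,d),\qquad F^\flat(a,b,c,d)=F(a,c,b,d)-F(b,c,a,d).
\]
Then $\sharp$ identifies curvature tensors with $M_1$, the map $\flat$ kills $M_0$, and $u^{\sharp\flat}=3u$.

A curvature tensor is the sum of a scalar multiple of $\pr_V$ and one supported on $X$. Let $\cE$ be the space of the latter; it contains $\pr_X$. The operator $I:=\Psi|_{S^2V}$ equals $t\pr_V^\sharp$, so
\begin{equation}\label{blocks}
M=M_0\oplus R[t^{-1}]I\oplus\cE^\sharp .
\end{equation}
The average of $\Psi_{12}$ over the permutations is $2t/3$. So the diagonal block of $\Psi$ on $M_0$ is $2t/3$, and its diagonal blocks on $M_1$ and on curvature tensors add up to $4t/3$. The latter block is $t$ on $\pr_V$ and $0$ on $\cE$. Consequently $\Psi$ acts on \eqref{blocks} as
\begin{equation}\label{psiblocks}
\operatorname{diag}(2t/3,\ t/3,\ 4t/3)+\Psi_++\Psi_-,\qquad \Psi_+:M_1\to M_0,\quad \Psi_-:M_0\to M_1 .
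\end{equation}

\begin{lemma}\label{Dlem}
Let $D_x=\ad x\otimes1-1\otimes\ad x$, which exchanges $\Lambda^2V$ and $S^2V$. For $u\in\cE$ and $F\in M$, the following hold on $X$:
\begin{gather}
u^\sharp D_x=-(1+\Psi/t)D_xu,\label{D1}\\
\sum_iD_{e_i}FD_{e^i}=2\bigl((\Psi-2t)F\bigr)^\flat.\label{D2}
\end{gather}
\end{lemma}
\begin{proof}
Define the following expressions, each quadratic in $a$:
\[
Q(c,d)=u(a,c,a,d),\quad A(x,c,d)=u([x,a],c,a,d),\quad s(x,c,d)=u([x,a],a,c,d).
\]
The Bianchi identity, invariance under $\ad x$, and invariance under $\ad a$ give respectively
\begin{gather*}
A(x,c,d)-A(x,d,c)=s(x,c,d),\\
A(x,c,d)+A(x,d,c)=-Q([x,c],d)-Q(c,[x,d]),\\
A(c,d,x)-A(d,c,x)=s(x,c,d).
\end{gather*}
Set $\sigma(x,c,d)=s(x,c,d)+Q([c,d],x)$. Eliminating $A$, we get $2\sigma(x,c,d)=\sigma(c,d,x)+\sigma(d,x,c)$. So $\sigma$ is alternating, and defines an invariant map $\Lambda^3V\to S^2V$. It commutes with the Casimir operator, which means that $(\Psi+t)\sigma=\sigma(\Psi_{12}+\Psi_{13}+\Psi_{23})$. Applied to the arguments $c,d$, the operator $\Psi$ kills $s$, since $u\in\cE$, and multiplies $Q([c,d],x)$ by $t$. Therefore
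\[
(\Psi+t)\sigma(x,c,d)=t\bigl(Q([c,d],x)+Q([d,x],c)+Q([x,c],d)\bigr).
\]
Restricted to $X$ in the arguments $c,d$, this reads $(\Psi+t)s=t\,Q\circ D_x$. Since $s=-\frac12\ip{a\otimes a,D_xu(c\otimes d)}$ and $Q=\frac12\ip{a\otimes a,u^\sharp(c\otimes d)}$, we obtain \eqref{D1}.

The left side of \eqref{D2} is $2(\Psi_{13}-\Psi_{23})F$. Let $K$ be the sum of the transpositions $(13)$ and $(23)$. These take $F$ to $\frac12(KF-F^\flat)$ and $\frac12(KF+F^\flat)$ respectively, so
\[
2(\Psi_{13}-\Psi_{23})F=(\Psi KF)^\flat+K\Psi F^\flat .
\]
The last term is a multiple of $\pr_V$, and vanishes on $X$. The operator $K$ is $2$ on $M_0$ and $-1$ on $M_1$. So $KF=2F-3F_1$, where $F_1$ is the component in $M_1$. By \eqref{psiblocks}, $(\Psi F_1)^\flat=\frac{4t}3F^\flat$ on $X$, and \eqref{D2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{casprop}]
Call a map on $\cE$ a \emph{multiplication} if it has the form $u\mapsto mu$ for a fixed operator $m$ on $X$. Apply \eqref{D2} to $F=f(\Psi)u^\sharp$, for a polynomial $f$, and use \eqref{D1}. We find that
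\[
u\longmapsto\bigl(h(\Psi)u^\sharp\bigr)^\flat\big|_X
\]
is a multiplication for $h=(z-2t)f$. The same is trivially true for $h=1$, hence for all $h$. In other words, the diagonal block of every power of $\Psi$ on $\cE\cong\cE^\sharp$ is a multiplication.

Let $Y=\Psi_-\Psi_+$, and write
\[
YI=aI+\eta,\qquad Yu=\ell(u)I+Y'u\quad(u\in\cE),
\]
with $a,\ell(u)\in R[t^{-1}]$ and $\eta,Y'u\in\cE$. By \eqref{psiblocks}, the block of $\Psi^2$ on $\cE$ is $Y'$ plus a scalar. The block of $\Psi^4$ is $u\mapsto\ell(u)\eta$ plus a polynomial in $Y'$. So $Y'$ and $u\mapsto\ell(u)\eta$ are multiplications. Evaluating them on $\pr_X$, and setting $m=Y'\pr_X\in\cE$ and $\omega=\ell(\pr_X)$, we get
\begin{equation}\label{rankone}
Y'u=mu,\qquad \omega\,\eta u=\ell(u)\eta .
\end{equation}
Take $u=m$ in the second equation and pass to adjoints. This gives $\omega Y'\eta=\ell(m)\eta$. After inverting $\omega$, the operator $\Psi$ therefore acts on the four elements $I,\eta,\Psi_+I,\Psi_+\eta$ by an explicit $4\times4$ matrix. Let $q$ be its characteristic polynomial. Then $q(\Psi)I=0$, which is the required identity.

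Now evaluate on $\g$, with a positive multiple of the Killing form. All our tensors are real on the compact form. Contraction is a positive inner product on them, for which $\Psi$ is self-adjoint and \eqref{blocks} is orthogonal. On $S^2\g$, the operator $\Psi$ has the eigenvalue $2t>0$ on the invariant line, and its least eigenvalue $\alpha<0$ on the Cartan square.

Suppose that $\eta=0$. Then $\Psi$ acts on $I,\Psi_+I$ by a $2\times2$ matrix of trace $t$, whose eigenvalues must be $2t$ and $\alpha$. So $\alpha=-t$. This says that the dual Coxeter number is $2$, so $\g=\fsl_2$. Hence $\eta\neq0$, and $\ell(\eta)\ip{I,I}=\ip{\eta,YI}=\ip{\eta,\eta}\neq0$. Taking $u=\eta$ in \eqref{rankone} gives $\chi_\g(\omega)\neq0$.

The four elements span the cyclic subspace generated by $I$. On it, $\Psi$ has each of its nonzero eigenvalues on $S^2\g$ exactly once. A linear relation among the four can only involve $\Psi_+I$ and $\Psi_+\eta$, so the matrix acts on the space of relations by $2t/3$. The roots of $\chi_\g(q)$ are thus these eigenvalues and possibly $2t/3$.
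\end{proof}

\section{Extremal vectors and flat families of subalgebras}\label{extsec}
Fix $d\in\CC\setminus\mathbb Z$. Deligne's category $\operatorname{Rep}O_d$ is the Karoubian tensor category freely generated by an object $V'$ of dimension $d$ with a symmetric inner product. It is semisimple \cite[\S9]{De}. Let $\cT$ be its ind-completion, with unit object $\one$. Formulas written with vectors will stand for identities between morphisms in $\cT$.

Fix a simple Lie algebra $\g\neq\fsl_2$, and set
\[
W=\g\oplus\g,\qquad V=W\oplus V'.
\]
We identify $\g$ with the first summand. Let $B$ be a commutative algebra in $\cT$, with a Lie bracket on $V\otimes B$ for which the inner product is invariant. A \emph{point} of $B$ is an algebra map $B\to\one$. We assume given a point at which the bracket is that of $W$ on $W$, with $V'$ central. For a $B$-algebra $C$, write $\Gamma(C)=\Hom(\one,C)$ and $V(C)=\Hom(\one,V\otimes C)$.

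\begin{definition}
A commutative $B$-algebra $C$ is \emph{smooth} if it is flat and its cotangent complex $\LL_{C/B}$ is a projective module in degree zero.
\end{definition}

Smoothness is preserved by tensor products over $B$, and by base change along ind-\'etale extensions of a subring of $\Gamma(C)$. The goal of this section is:

\begin{proposition}\label{subprop}
There are a smooth $B$-algebra $B'$, a point of $B'$ extending that of $B$, and a Lie homomorphism $\g\to V(B')$ specializing to the inclusion $\g\subset W$, such that $V\otimes B'$ is annihilated by an ideal of finite codimension in the enveloping algebra of $\g$.
\end{proposition}

\subsection{The cone of extremal vectors}
Let $\widetilde R$ be the local ring of $R[(t\omega)^{-1}][z]/(q)$ at the maximal ideal given by $\chi_\g$ and the root $\alpha$. It is flat over $R$. We denote the class of $z$ again by $\alpha$, and write $q=(z-\alpha)q_1$.

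An \emph{extremal vector} over $C$ consists of a homomorphism $\chi:\widetilde R\to\Gamma(C)$ and a vector $v\in V(C)$ satisfying
\begin{equation}\label{extremal}
cv=\chi(c)v\quad(c\in R),\qquad [v,[v,x]]=\chi(\alpha)\ip{v,x}v .
\end{equation}
The second equation is equivalent to $\Psi(v\otimes v)=\chi(\alpha)v\otimes v$. We usually omit $\chi$. The conjugates of the highest root vector of $\g$, which we call long root elements, are extremal vectors over $\one$.

Extremal vectors are represented by a graded quotient $O=\bigoplus_nO_n$ of $\widetilde R\otimes B\otimes\Sym V$. It is a universal analogue of the ring of functions on the minimal nilpotent orbit, whose dimensions were computed in terms of Vogel's parameters in \cite{LM}.

\begin{lemma}\label{flatlem}
The algebra $O$ is flat over $B$.
\end{lemma}
\begin{proof}
The modules $O_0=\widetilde R\otimes B$ and $O_1=\widetilde R\otimes_R(V\otimes B)$ are flat, since $\widetilde R$ is a filtered colimit of finite free $R$-modules. We show that, for $n\geq1$, the multiplication map
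\[
\mu:V\otimes O_n\to O_{n+1},\qquad s\mapsto\ip{v,s},
\]
has a section. Here $v$ is the tautological vector, and we regard elements of $V\otimes O_n$ as vector-valued functions of $v$. The lemma then follows by induction.

The gradient $\nabla$ maps polynomials of degree $n+1$ to $V\otimes O_n$, and $\mu\nabla$ is $n+1$ times the quotient map. Let $N$ be the image under $\nabla$ of the ideal of relations. It is spanned by elements of two kinds:
\[
f\cdot(c-\chi(c))x\quad(f\in O_n),\qquad f\cdot rv\quad(f\in O_{n-1}).
\]
In the second, $r\in(\Psi-\alpha)S^2V$ is viewed as a self-adjoint operator on $V$.

The relations are invariant, so $V$ acts on $O$ by derivations. Let $\Omega=-\sum_i\ad e_i\otimes e^i$, acting on $V\otimes O$. Since $\sum_ie_i\otimes e^if=-[v,\nabla f]$, we have
\begin{equation}\label{leibniz}
\Omega(fs)=f\,\Omega s+[[v,\nabla f],s].
\end{equation}
By \eqref{extremal} and Euler's formula, $\mu\Omega=n\alpha\,\mu$ on $V\otimes O_n$. It therefore suffices to find a polynomial $h$ with $h(\Omega)N=0$ and $h(n\alpha)$ invertible. A multiple of $h(\Omega)\nabla$ is then the required section.

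Consider the submodules
\[
T_0=O_{n-1}v\ \subset\ T_1=T_0+[v,\nabla O_n]\ \subset\ T=T_0+[v,V\otimes O_{n-1}]
\]
of $V\otimes O_n$. We have $\Omega v=2tv$, so by \eqref{leibniz} $\Omega$ acts on $T_0$ by $2t-(n-1)\alpha$. The map $f\mapsto[v,\nabla f]$ is invariant, so $\Omega$ acts on its image by $t$. Next, expanding $(\ad v)^2[y,x]$ gives
\[
2[[v,y],[v,x]]=\alpha\bigl(\ip{v,[y,x]}v-\ip{v,y}[v,x]+\ip{v,x}[v,y]\bigr).
\]
Take $y=\nabla f$ with $f\in O_{n-1}$. Then $\ip{v,y}=(n-1)f$, and
\[
\ip{v,x}[v,y]=[v,\nabla(f\ip{v,x})]-f[v,x].
\]
So $\Omega$ acts on $T/T_1$ by $t-n\alpha/2$.

The elements of $N$ of the first kind are killed by $\Omega$, by \eqref{leibniz} and $cv=\chi(c)v$. For the second kind, invariance of the relations gives $[v,rv]=0$. Hence $[[v,y],rv]=[v,[y,rv]]$, and \eqref{leibniz} gives
\[
\Omega(f\cdot rv)\equiv f\cdot(\Psi r)v\pmod T .
\]
By Proposition \ref{casprop}, $\Omega q_1(\Omega)$ therefore maps $N$ into $T$. Thus $h(\Omega)N=0$ for
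\[
h(z)=z\,q_1(z)\,(z-t)\,(z-2t+(n-1)\alpha)\,(z-t+n\alpha/2).
\]
Evaluate at the maximal ideal of $\widetilde R$, with the inner product normalized as in Proposition \ref{casprop}. Every root of $h$ is then greater than $\alpha$, whereas $n\alpha\leq\alpha$. So $h(n\alpha)$ is a unit.
\end{proof}

\begin{lemma}\label{smoothlem}
The algebra $U=(O\otimes_BO)[\ip{v,w}^{-1}]$, which represents pairs of extremal vectors $v,w$ with $\ip{v,w}$ invertible, is smooth over $B$.
\end{lemma}
\begin{proof}
Flatness follows from Lemma \ref{flatlem}. Two extremal vectors with invertible inner product have the same $\chi$, because $R$ and $\Psi$ are self-adjoint. Rescale $w$ so that $\alpha\ip{v,w}=-2$. Then $v$, $h=[v,w]$, $w$ form an $\fsl_2$-triple with $(\ad v)^3=0$. So $V\otimes U$ is the sum of the eigenspaces $V_{-2},\dots,V_2$ of $\ad h$. These are projective modules, with $V_2=Uv$ and $V_{-2}=Uw$.

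Let $v'$ be an extremal vector over a $U$-algebra, with $\ip{v',w}$ invertible. We claim that it has a unique expression
\[
v'=\lambda\exp(\ad n_{-1})\exp(\ad n_{-2})v,\qquad \lambda\text{ a unit},\quad n_{-i}\in V_{-i}.
\]
Since $\ad v:V_{-1}\to V_1$ is an isomorphism, there is a unique choice of $\lambda$, $n_{-1}$ and then $n_{-2}$ which reduces us to the case
\[
v'=v+v_0+v_{-1}+v_{-2},\qquad v_i\in V_i,\quad\ip{v_0,h}=0 .
\]
In this case $[v_0,w]$ is a multiple of $w$ orthogonal to $v$, so it vanishes, and $[v',w]=h$. Now \eqref{extremal} with $x=w$ gives $[h,v']=2v'$, that is, $v'=v$. This proves the claim.

Thus $(O\otimes_BU)[\ip{v',w}^{-1}]$ is obtained from $U[\lambda^{\pm1}]$ by forming the symmetric algebra of a projective module. Apply flat base change and set $v'=v$. We find that the pullback of $\LL_{O/B}$ to $U$ along $v$ is projective in degree zero. The same holds for $w$, and $\LL_{U/B}$ is the sum of the two.
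\end{proof}

\subsection{Lifting the Lie algebra}
We use the theorem of Zelmanov and Kostrikin \cite{ZK}, in the form of \cite[Theorem 4.1]{CSUW}: a complex Lie algebra $\mathfrak l$ generated by finitely many elements $x$ with $[x,[x,\mathfrak l]]\subset\CC x$ is finite-dimensional.

\begin{proof}[Proof of Proposition \ref{subprop}]
The long root elements span $\g$. Choose such elements $v_1,\dots,v_m$ spanning $\g$, and long root elements $w_i$ with $\ip{v_i,w_i}\neq0$. They define a point of the smooth algebra $C=U\otimes_B\cdots\otimes_BU$, with $m$ factors. Use the same letters for the tautological vectors over $C$, and rescale $w_1$ so that $v_1,w_1$ generate an $\fsl_2$-triple.

Let $\fa\subset V(C)$ be the Lie algebra over $\Gamma(C)$ generated by these vectors. Filter it by the length of Lie monomials. By \eqref{extremal}, the generators $x$ of the associated graded algebra satisfy $(\ad x)^2=0$. By the theorem just quoted, $\fa$ is a finitely generated module. Choose a finite spanning set containing the $v_i$ and $w_i$. Let $\Gamma_0\subset\Gamma(C)$ be a finitely generated subalgebra containing $\alpha$, structure constants for this set, and the inner products of its elements. Their span $\fa_0$ over $\Gamma_0$ is a Lie algebra, and evaluation at the point maps it onto $\g$. Let $\fm\subset\Gamma_0$ be the corresponding maximal ideal.

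By the Levi--Malcev theorem, the image of our $\fsl_2$ in $\fa_0/\fm\fa_0$ lies in a Levi subalgebra. Since $[v_1,[v_1,\fa_0]]\subset\Gamma_0v_1$, it lies in a single simple ideal of it, which then maps isomorphically onto $\g$. This gives a section $\g\to\fa_0/\fm\fa_0$ sending the long root element $v_1$ to the tautological vector $v_1$.

Given such a section modulo $\fm^k$, its preimage modulo $\fm^{k+1}$ is an abelian extension of $\g$ containing the $\fsl_2$. A Levi subalgebra containing the $\fsl_2$ lifts the section. In the limit we get a homomorphism over the completion of $\Gamma_0$ at $\fm$. The conditions on it amount to finitely many polynomial equations over $\Gamma_0$. By Artin's approximation theorem \cite{Ar}, they have a solution with the same reduction modulo $\fm$ over the henselization $\Gamma_0^h$. Set $B'=C\otimes_{\Gamma_0}\Gamma_0^h$.

Finally, $v_1^3$ annihilates $V\otimes B'$. The two-sided ideal which it generates in the enveloping algebra is stable under the adjoint group. It therefore contains the cubes of a basis of $\g$ made of long root elements. By the Poincar\'e--Birkhoff--Witt theorem it has finite codimension.
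\end{proof}

\section{Construction of graph cocycles}\label{cocsec}
Keep the notation of \S\ref{extsec}. All dg algebras in this section are commutative and lie in nonnegative homological degrees.

\subsection{The universal algebra}
Let $A$ be the free graded commutative algebra in $\cT$ on the objects $\Lambda^kV$, $k\geq3$, placed in degree $k-3$. Its differential is defined by $dS+\frac12\{S,S\}=0$, where $S=\sum_kS_k$ is the tautological element. A map of dg algebras $A\to D$ is the same as a cyclic $L_\infty$-structure on $V\otimes D$ over $D$, with $m_1$ the differential of $D$. From now on we take $B=H_0A$. It represents Lie brackets on $V$, and has the point given by $W$.

The same definition makes sense for the generating object of $\operatorname{Rep}O_{d+\dim W}$. There, the complex of maps from its $r$-th tensor power to $A$ is the complex of graphs with $r$ legs, graded by excess, with the splitting differential. That category is semisimple, and every simple object is a summand of such a tensor power. The tensor functor to $\cT$ sending the generating object to $V$ is exact. We conclude that
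\begin{equation}\label{spanned}
H_\bullet A\text{ is the sum of the images of the maps }V^{\otimes r}\to H_\bullet A\text{ given by graph cocycles.}
\end{equation}

The next lemma is standard deformation theory. We use the formalism of \cite[\S\S7.3, 7.4.1]{Lu} in the derived category of $\cT$. Its relevant statement is that each stage $A_{k+1}\to A_k$ of the Postnikov tower is a square-zero extension, classified by a map $\LL_{A_k}\to H_{k+1}A[k+2]$.

\begin{lemma}\label{liftlem}
Let $B'$ be a smooth $B$-algebra. There is a dg $A$-algebra $A'$ with $H_0A'=B'$ and $H_\bullet A'\cong H_\bullet A\otimes_BB'$. Moreover, let $D=\one\oplus\one\varepsilon$, with $\varepsilon^2=0$ and $\varepsilon$ of degree $j>0$. Given a map $A\to D$ and an extension to $B'$ of the induced point of $B$, there is a map $A'\to D$ extending both.
\end{lemma}
\begin{proof}
Start with $A_0'=B'$. Suppose that we have an $A_k$-algebra $A_k'$ with homology $H_\bullet A_k\otimes_BB'$. By flatness, its derived base change to $B$ is $B'$. Put $H=H_{k+1}A\otimes_BB'$. The classifying map of $A_{k+1}$ induces a map $\LL_{A_k}\otimes_{A_k}A_k'\to H[k+2]$. The obstruction to extending it to $\LL_{A_k'}$ lies in
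\[
\Ext^{k+3}_{A_k'}(\LL_{A_k'/A_k},H)=\Ext_{B'}^{k+3}(\LL_{B'/B},H)=0 .
\]
An extension defines a square-zero extension $A'_{k+1}$ of $A_k'$, which is an $A_{k+1}$-algebra with the required homology. Let $A'$ be a cofibrant model over $A$ for the limit of this tower.

A map to $D$ over a given point is a derivation into $\one[j]$. The obstruction to extending it from $A$ to $A'$ lies in $\Ext^{j+1}_{B'}(\LL_{B'/B},\one)=0$.
\end{proof}

\subsection{Chern--Simons classes}
Let $L$ be an $L_\infty$-algebra in nonnegative homological degrees. We give $\Lambda\g^*$ its cohomological grading and the Chevalley--Eilenberg differential. An element $\phi\in\Lambda^{>0}\g^*\otimes L$ of total degree one has curvature
\[
F(\phi)=d\phi+\sum_{k\geq2}\frac1{k!}m_k(\phi,\dots,\phi),
\]
where $d$ is the total differential. In general a homomorphism $\g\to H_0L$ has no flat lift, because of the cohomology of $\g$. The following substitute suffices.

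\begin{lemma}\label{mclem}
Let $\g\to H_0L$ be a homomorphism making each $H_kL$ a sum of finite-dimensional $\g$-modules. Then it has a lift $\phi$ whose curvature lies in $(J^+\cdot\Lambda\g^*)\otimes L$.
\end{lemma}
\begin{proof}
Let $\theta_i$ be a homogeneous basis of all the primitive elements, and set $\cK=\Lambda\g^*\otimes\CC[y_i]$ with $dy_i=\theta_i$. The $y_i$ have even degrees $\geq2$. If $E$ is a sum of finite-dimensional modules, then $H^\bullet(\g,E)=J\otimes E^\g$. So the twisted complex $\cK\otimes E$ has no cohomology in positive degrees.

We construct $\phi=\sum_{k\geq1}\phi_k$, with $\phi_k\in\cK^k\otimes L_{k-1}$, of curvature zero. Write $F_k$ for the component of the curvature in $\cK^k\otimes L_{k-2}$. Let $\phi_1$ lift the homomorphism, and choose $\phi_2$ so that $F_2=0$. Suppose that $F_j=0$ for $j\leq k$, where $k\geq2$. By the Bianchi identity, $F_{k+1}$ is a cycle for the differential of $L$, and its class is a cocycle in the twisted complex $\cK\otimes H_{k-1}L$. This class is a coboundary. We can therefore make it zero by adding to $\phi_k$ a cycle for the differential of $L$, which does not affect the $F_j$ with $j\leq k$. Then choose $\phi_{k+1}$ so that $F_{k+1}=0$.

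Finally, set all $y_i$ equal to zero. This map $\cK\to\Lambda\g^*$ commutes with the differentials modulo the ideal generated by $J^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
Let $n\geq5$ be the degree of $\theta$; note that $\g\neq\fsl_2$. Take $B'$ as in Proposition \ref{subprop}, and $A'$ as in Lemma \ref{liftlem}. Then $L=\Hom(\one,V\otimes A')$ is an $L_\infty$-algebra with an invariant pairing into the dg algebra $\Gamma(A')$. Since $\cT$ is semisimple, $H_kL=\Hom(\one,V\otimes H_kA')$. So Lemma \ref{mclem} applies to the homomorphism $\g\to V(B')=H_0L$, and gives an element $\phi$. Its Chern--Simons form is
\[
\CS(\phi)=\tfrac12\ip{\phi,d\phi}+\sum_{k\geq2}\frac1{(k+1)!}\ip{\phi,m_k(\phi,\dots,\phi)}\ \in\ \Lambda\g^*\otimes\Gamma(A').
\]
It has total degree three, and satisfies the usual identities: $d\CS(\phi)=\pm\frac12\ip{F(\phi),F(\phi)}$, and its first variation is $\pm\ip{\delta\phi,F(\phi)}$ modulo exact terms.

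Let $z:\Lambda^n\g^*\to\CC$ be the projection onto $J$, followed by a functional which vanishes on $(J^+)^2$ and has $z(\theta)=1$. Then $z$ kills exact forms, and it kills the ideal generated by $(J^+)^2$. The form $\ip{F(\phi),F(\phi)}$ has coefficients in this ideal. Hence
\[
c:=(z\otimes1)\CS(\phi)
\]
is a cycle of degree $n-3$ in $\Gamma(A')$.

Now let $D=\one\oplus\one\varepsilon$, with $\varepsilon$ of degree $n-3$. Consider the map $A\to D$ given by the structure
\begin{equation}\label{test}
S_3^W+\varepsilon\,(\theta^{(1)}-\theta^{(2)})
\end{equation}
on $W$, where $\theta^{(i)}$ is the copy of $\theta$ on the $i$-th summand. Extend it to $A'\to D$ by Lemma \ref{liftlem}. The image of $\phi$ has the form $\iota+\varepsilon\phi'$, where $\iota:\g\to W$ is the inclusion. Since $\iota$ is flat for the undeformed structure, the term $\phi'$ contributes only an exact form to $\CS$. The remaining multiple of $\varepsilon$ is $\pm\varepsilon\theta$. So $c$ maps to $\pm\varepsilon$.

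Because $H_\bullet A'=H_\bullet A\otimes_BB'$, the map $H_{n-3}A\to D$ must be nonzero. By \eqref{spanned}, some graph cocycle of excess $n-3$ has a nonzero value on \eqref{test}. By the K\"unneth formula, every cocycle is cohomologous to a combination of unions of connected cocycles. So there is a connected cocycle $\xi$ of excess $n-3$ with a nonzero value on \eqref{test}.

This value is the sum of the values of $\xi$ on the two summands of $W$. Apart from the factor $\varepsilon$, these are the derivative in the statement, placed on the first summand, and its negative, placed on the second. So that derivative is nonzero. If $\xi$ were closed, the two values would cancel; hence it has legs.
\end{proof}

\section{Ribbon graphs and Miller--Morita--Mumford classes}
Connected ribbon graphs of genus $g$ with $n$ boundary components have loop order $2g+n-1$. Graded by excess, they compute $H^\bullet(\mathcal M_{g,n}/S_n,\CC)$. For a partition $\lambda$, let $W^{g,n}_\lambda$ be the Witten--Kontsevich cycle. It is the sum of the ribbon graphs with one vertex of valence $2\lambda_i+3$ for each part and all other vertices trivalent, each with its natural orientation and divided by its number of automorphisms. By \cite{Ig,Mo}, the cycles with $|\lambda|=k$ span the same subspace of $H^{2k}$ as the monomials in the adjusted Miller--Morita--Mumford classes $\kappa_1,\kappa_2,\dots$.

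Let $\pi:\cG_r\to\cG$ be the map of complexes which forgets the cyclic orders.

\begin{theorem}\label{kappathm}
Fix $k\geq1$.
\begin{enumerate}
\item[(a)] If $k$ is odd, then $\pi W_\lambda^{g,n}=0$ whenever $|\lambda|=k$.
\item[(b)] If $k$ is even, there is a constant $c_k$ such that the classes $\pi W_\lambda^{g,n}$, for all $|\lambda|=k$ and all $g,n\geq c_k$, are linearly independent in $H(\cG)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $k\geq2$ be even, and let $\operatorname{par}(k)$ be the number of its partitions. The homology of connected graphs of excess $2k$ and loop order $b$ has dimension at least $\operatorname{par}(k)(b-3c_k)/2$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{kappathm}]
Give $\fsl_N$ the trace form. Let $Z$ be the tautological odd matrix, and put $\theta_i=\tr Z^{2i+3}/(2i+3)$. Then $S_3=\theta_0$, and $\theta_1,\dots,\theta_{N-2}$ is a basis of $P$. Write $p=\sum_ip_i\theta_i$ and $p^\lambda=\prod_ip_{\lambda_i}$.

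The same formulas on $\mathfrak{gl}_N$ give the same values on closed graphs. There $S_p$ is the antisymmetrization of the $A_\infty$-algebra of $N\times N$ matrices over Kontsevich's one-dimensional algebra. Expanding each vertex into its cyclic orders, we get, for any combination $\gamma$ of closed connected graphs,
\begin{equation}\label{thooft}
\gamma(S_p)=\sum_{\lambda,g,n}\ip{\gamma,\pi W^{g,n}_\lambda}\,N^np^\lambda ,
\end{equation}
up to signs which we absorb in the $W^{g,n}_\lambda$.

(a) The automorphism $Z\mapsto-Z^{\mathsf T}$ multiplies $\theta_i$ by $(-1)^i$. So the coefficient of $p^\lambda$ in \eqref{thooft} vanishes for odd $|\lambda|$ and all large $N$. Since $n$ and the loop order determine $g$, the claim follows.

(b) Define the \emph{symbol} of $\gamma$ by replacing $N^n$ with $x^ny^g$ in \eqref{thooft}. Give $x$ degree one and $y$ degree two; graphs of loop order $b$ then have symbols of degree $b+1$. Let $\Sigma$ be the span of the symbols of the cocycles of excess $2k$ obtained as in \eqref{glued}, by gluing a connected Jacobi diagram to a cocycle without closed components. It is a graded space.

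Inserting an element of $R$ in the Jacobi diagram multiplies the symbol by the homogenization of its value on $\fsl_N$. The element $t$ has value $N$, and gives $x$. Next, the eigenvalues of $\Psi$ on $\fsl_N^{\otimes2}$ are $0,N,2N$ and $\pm2$. The last two have multiplicities $N^2(N\pm1)(N\mp3)/4$. Hence the partial trace of $\Psi^{2j+1}(\Psi-t)(\Psi-2t)$ has value
\[
4^jN^2\bigl((N-2)(N-3)-(N+2)(N+3)\bigr)=-10\cdot4^jN^3 .
\]
Its loop order is $2j+3$, so it gives a nonzero multiple of $x^3y^j$. Thus $\Sigma$ is stable under multiplication by $x^3\CC[x,y]$.

Take $N=k+2$. For $|\lambda|=k$, the monomial $p^\lambda$ is invariant under $\Aut\fsl_N$. By the proof of Theorem \ref{mainthm}(b), $\Sigma$ contains an element which specializes to $p^\lambda$ at $(x,y)=(k+2,1)$. These elements form a square matrix over $\CC[x,y]$ whose determinant $\Delta$ is nonzero. So $\Sigma$ contains $x^3\Delta\,\CC[x,y]\,p^\lambda$ for every $\lambda$. Since $\Sigma$ is graded, it contains $\Delta_0\,\CC[x,y]\,p^\lambda$ for a nonzero homogeneous polynomial
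\[
\Delta_0=x^a(d_my^m+d_{m-1}x^2y^{m-1}+\dots+d_0x^{2m}),\qquad d_m\neq0 .
\]

Put $c_k=\max(a,m,1)$. Suppose that a nontrivial combination of the $\pi W_\lambda^{g,n}$ with $g,n\geq c_k$ is a boundary. Among its nonzero terms choose $(\lambda,g,n)$ with $g$ minimal. Pair it with a cocycle whose symbol is $x^{n-a}y^{g-m}\Delta_0\,p^\lambda$. All the monomials of this symbol other than $d_mx^ny^gp^\lambda$ have smaller genus. The pairing is therefore nonzero, a contradiction.
\end{proof}

\section{Examples and further comments}
\begin{example}
For $\g=\fsl_3$, the space $P$ is spanned by a form of degree five, on which the outer automorphism acts by $-1$. So $\CC[P]^{\Aut\g}$ is a polynomial ring on one generator of weight four. For $p\neq0$, the algebra $(\g,S_p)$ is eight-dimensional, with only the operations $m_2$ and $m_4$. Its class has a nonzero connected component of excess $e>0$ exactly when $4$ divides $e$. For $G_2$, the space $P$ is spanned by a form of degree eleven and there is no outer automorphism. The corresponding condition is that $8$ divides $e$.
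\end{example}

\begin{remark}
By \cite{LS}, all the classes found here become boundaries once univalent vertices are allowed. The proof of Theorem \ref{mainthm}(a) shows where the two settings differ. Taking $F_a=1$ there would remove the primitive terms as well. The Hamiltonian $\sum_aF_ax_a$ is then linear, so the transformation is a translation, which is not a gauge equivalence of uncurved algebras.
\end{remark}

\begin{remark}
The construction of the cocycles is not explicit, and we have no bound for the constants $c_k$. We also make no claim about Lie superalgebras or nonsemisimple algebras. In particular, it remains open whether such algebras give classes of positive excess outside the span of the semisimple ones.
\end{remark}

\end{document}
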